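\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\LL}{\mathbf{L}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Degenerate sections of vector bundles via marked zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tseng determined the largest components of the locus of sections of a highly twisted vector bundle whose zero set has excess dimension. We give a short proof of this theorem, in any characteristic. The main step, originally an induction over quotient sheaves, becomes one dimension count for sections with many marked zeros. We also recover the associated limit in the Grothendieck ring of varieties.
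\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be an algebraically closed field of any characteristic, $X\subset\mb{P}^M_K$ an irreducible closed subscheme of dimension $n$, and $V$ a vector bundle on $X$ of rank $r$, with $1\leq r\leq n+1$. The expected dimension of the zero set of a section is $n-r$. The sections for which it is exceeded form a closed subset $D(V)$ of the affine space $H^0(V)$.

\begin{problem}
Which components of $D(V)$ are the largest?
\end{problem}

Tseng solved this problem for all sufficiently high twists of $V$.

\begin{theorem}[{\cite[Theorem 1.2]{Tseng}}]
\label{DIM}
Let $\delta$ be the least degree of a subscheme of $X$ of dimension $n-r+1$. For $N\gg0$, every section lying in a component of $D(V(N))$ of maximal dimension vanishes on a subscheme of dimension $n-r+1$ and degree $\delta$.
\end{theorem}

The main theorem of \cite{Tseng}, which is Theorem \ref{MT} below, says more. It allows any excess dimension $a\geq1$, and it identifies the largest components that remain after the first few families of degenerate sections are discarded. Our aim is a simpler proof of that theorem.

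The difficulty is to control the sections vanishing on a variety $Z$ of dimension $c=n-r+a$ and large degree, since such $Z$ do not form a bounded family. Rather than parameterize $Z$, we mark $k$ general points on it. As long as the points impose independent conditions, vanishing at them costs $kr$ dimensions, letting them move in $X$ returns $kn$, and forgetting them loses $kc$. The codimension is therefore at least
\begin{align*}
kr-kn+kc=ka.
\end{align*}
The number $k$ can be as large as the Hilbert function of $Z$, and this is enough.

\subsection{Special case: hypersurfaces in projective space}
For split bundles on $\mb{P}^n$ the result takes the following form.

\begin{corollary}[{\cite[Corollary 1.3]{Tseng}}]
\label{HYP}
Fix $d_1,\ldots,d_r$ and let $N\gg0$. The tuples of forms of degrees $d_1+N,\ldots,d_r+N$ that vanish on a common $(n-r+1)$-plane make up the only component of $D(\bigoplus_i\OO_{\mb{P}^n}(d_i+N))$ of maximal dimension.
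\end{corollary}

\subsection{Earlier work}
We keep from \cite{Tseng} the division into low and high degree, which also appears in Slavov's work on singular hypersurfaces \cite{Slavov}, and the standard treatment of low degree. In high degree, Tseng inducts on the rank by dividing out a general section. The quotients are no longer locally free, so the problem must first be extended to sheaves with small singular set \cite[Section 4.2]{Tseng}. The induction is fed by a Hilbert function bound for vector bundles, proved with Castelnuovo--Mumford regularity and higher order very ampleness \cite[Appendix A]{Tseng}. Proposition \ref{HIGH} and the elementary Lemma \ref{HF} replace all of this. The same proposition also shows that the different families of degenerate sections overlap little, which takes a separate argument in \cite{Tseng}.

For trivial $V$, the case $a=d=1$, $Y=\emptyset$ of Proposition \ref{HIGH} is due to Bruce and Erman \cite[Theorem A]{BE}, who induct on the number of forms. They also study the analogous counting problem over finite fields.

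Marking points is an old device. It is standard in the study of discriminants (see for instance \cite{VW}), and our count is a geometric counterpart of the moment estimate with which Bukh bounds the probability that random polynomials have many common zeros \cite{Bukh}. If every $k$-tuple of distinct points is required to impose independent conditions, then $k$ can grow only linearly in $N$. What we add is the observation that one such tuple on each $Z$ suffices, so that $k$ can have order $N^c$.

\section{Definitions and setup}
Fix $a\geq1$ and put $c=n-r+a$. We assume $0\leq c\leq n$, as otherwise $X$ has no subvarieties of dimension $c$. A \emph{$c$-variety} is an integral closed subscheme of $X$ of dimension $c$. The constants implicit in $O(1)$ and in $N\gg0$ may depend on $X\subset\mb{P}^M$, $V$, $a$, and the index $m$ below.

\subsection{Hilbert schemes and Hilbert polynomials}
Write $P_V(t)=\chi(V(t))$, and $P_Z(t)=\chi(V|_Z(t))$ for a closed subscheme $Z\subset X$. The polynomial $P_Z$ is locally constant on the Hilbert scheme $\Hilb_X$. For a $c$-variety its leading term is $r\deg(Z)\,t^c/c!$. The $c$-varieties form an open subset of $\Hilb_X$ \cite[12.2.1]{EGA}.

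\begin{definition}
Let $H_P\subset\Hilb_X$ be the locus of $c$-varieties $Z$ with $P_Z=P$, and let $\ol{H}_P$ be its closure. Both carry the reduced structure. We consider only those $P$ for which $H_P$ is nonempty, and write $P\sim Q$ if $P-Q$ is constant.
\end{definition}

As in \cite{Tseng}, Chow's finiteness theorem is needed even to state the results.

\begin{theorem}[{\cite[Exercise I.3.28 and Theorem I.6.3]{Kollar}}]
\label{Chow}
The $c$-varieties of a given degree lie in finitely many components of $\Hilb_X$.
\end{theorem}

Thus each $\ol{H}_P$ is projective, and only finitely many $P$ arise from each degree. So the classes of $\sim$ are finite, and we can list representatives $P_1,P_2,\ldots$ of all of them in such a way that $P_{i+1}(t)-P_i(t)\to\infty$ as $t\to\infty$. The list is allowed to terminate. Put $H_i=\coprod_{P\sim P_i}H_P$.

\subsection{Degenerate sections}
Let $\Gamma=H^0(V(N))$. For a closed subscheme $Y\subset X$, let
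\begin{align*}
W_Y=H^0(I_Y\otimes V(N))\subset\Gamma
\end{align*}
be the space of sections vanishing on $Y$; in particular $W_\emptyset=\Gamma$. Here and below we suppress the dependence on $N$.

\begin{definition}
Let $D\subset\Gamma$ be the closed set of sections whose zero set has dimension at least $c$. Equivalently, these are the sections that vanish on some $c$-variety. Put
\begin{align*}
D(P)=\bigcup_{[Z]\in H_P}W_Z,\qquad D_m=D\setminus\bigcup_{i=1}^{m}\bigcup_{P\sim P_i}D(P).
\end{align*}
\end{definition}

These sets are constructible by Chevalley's theorem. In \cite{Tseng}, our $D$, $D(P)$ and $P_i$ are written $D(V(N),a)$, $D(V(N),a,P(t))$ and $P_{c,i}$.

\subsection{Dimensions}
The dimension of a subset means that of its closure, with $\dim\emptyset=-\infty$, and codimension is the difference of dimensions. We use the theorem on fiber dimension in the following form.

\begin{fact}
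\label{FD}
Let $S'\to S$ be a morphism of $K$-schemes of finite type and $b\geq0$. The points of $S$ whose fiber has dimension at least $b$ form a constructible set of dimension at most $\dim S'-b$. A constructible subset of $S'$ meeting every fiber in dimension at most $b$ has dimension at most $\dim S+b$.
\end{fact}

\section{Statement of results}
Fix any $m\geq0$ for which $P_{m+1}$ is defined. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 3.1]{Tseng}}]
\label{MT}
For $N\gg0$, every component of $\ol{D_m}$ of maximal dimension is a component of $\ol{D(P)}$ for some $P\sim P_{m+1}$.
\end{theorem}

There is a refinement describing most of $D_m$. For $N\gg0$ the pairs $(s,[Z])\in\Gamma\times H_P$ with $s\in W_Z$ form a vector bundle $\mc{V}_P\to H_P$ of rank $P_V(N)-P(N)$; see Lemma \ref{LOW}. Let $\mc{V}=\coprod_{P\sim P_{m+1}}\mc{V}_P$, and let $\pi:\mc{V}\to\Gamma$ be the projection.

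\begin{theorem}[{cf.\ \cite[Theorem 3.2]{Tseng}}]
\label{INC}
Suppose $c\geq1$. For $N\gg0$ there is an open subset $U_N\subset D_m$ such that $\pi^{-1}(U_N)$ is open in $\mc{V}$, the map $\pi^{-1}(U_N)\to U_N$ is bijective, and $\pi$ is a locally closed immersion on each piece $\pi^{-1}(U_N)\cap\mc{V}_P$. The codimensions of $D_m\setminus U_N$ in $D_m$ and of $\mc{V}\setminus\pi^{-1}(U_N)$ in $\mc{V}$ tend to infinity with $N$.
\end{theorem}

The statement in \cite{Tseng} does not spell out the hypothesis $c\geq1$, or that $U_N$ is identified with a subset of $\mc{V}$ one piece at a time. Remark \ref{SHARP} shows that both are necessary.

\subsection{The limit in the Grothendieck ring}
Let $\mc{M}$ be the Grothendieck ring of $K$-varieties and $\LL=[\mb{A}^1]$. A constructible set has a class in $\mc{M}$, obtained by cutting it into locally closed pieces. Let $\widehat{\mc{M}}$ be the completion of $\mc{M}[\LL^{-1}]$ for the dimension filtration, in which $[A]\LL^{-j}\to0$ whenever $\dim A-j\to-\infty$.

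\begin{theorem}[{\cite[Theorem 3.4]{Tseng}}]
\label{GR}
Suppose $c\geq1$. Then in $\widehat{\mc{M}}$,
\begin{align*}
\lim_{N\to\infty}\frac{[D_m]}{\LL^{P_V(N)-P_{m+1}(N)}}=\sum_{P\sim P_{m+1}}\frac{[H_P]}{\LL^{P-P_{m+1}}},
\end{align*}
where each exponent $P-P_{m+1}$ is a constant.
\end{theorem}

\section{Proofs}
Theorem \ref{MT} is proved in Sections \ref{lowsec}--\ref{endsec}. Section \ref{refsec} is needed only for Theorems \ref{INC} and \ref{GR}.

\subsection{Case of low degree}
\label{lowsec}
Bounded families are handled by Serre vanishing, as in \cite[Proposition 4.1]{Tseng}.

\begin{lemma}
\label{LOW}
Fix $P$. For $N\gg0$, the sheaf $I_Z\otimes V(N)$ is globally generated for all $[Z]\in\ol{H}_P$, and the spaces $W_Z$ are the fibers of a subbundle $\ol{\mc{V}}_P\subset\Gamma\times\ol{H}_P$ of rank $P_V(N)-P(N)$. In particular,
\begin{align*}
\codim_\Gamma W_Z=P(N)\quad\text{and}\quad\codim_\Gamma D(P)=P(N)+O(1).
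\end{align*}
\end{lemma}

\begin{proof}
Let $p:X\times\ol{H}_P\to\ol{H}_P$ be the projection, and let $\mc{F}$ be the ideal sheaf of the universal subscheme tensored with $V$. It is flat over $\ol{H}_P$, with fibers $I_Z\otimes V$. For $N\gg0$, Serre's theorems show that $\mc{F}(N)$ is relatively globally generated and has no higher direct images, and that $\dim\Gamma=P_V(N)$. By cohomology and base change, $p_*\mc{F}(N)$ is then locally free of rank $\chi(I_Z\otimes V(N))=P_V(N)-P(N)$, with fibers $W_Z\subset\Gamma$. Finally, for $[Z]\in H_P$ we have $\dim W_Z\leq\dim D(P)\leq\dim W_Z+\dim H_P$.
\end{proof}

\subsection{Case of high degree}
The next proposition is the heart of the proof. With $Y=\emptyset$ it bounds the sections vanishing on a variety of high degree. With $Y$ a $c$-variety and $d=1$ it bounds the sections vanishing on a second variety.

\begin{proposition}
\label{HIGH}
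Let $Y\subset X$ be a closed subscheme, possibly empty, with $I_Y\otimes V(e)$ globally generated. Let $d\geq1$ and $N\geq e+d-1$. The sections in $W_Y$ that vanish on some $c$-variety $Z\not\subset Y$ of degree at least $d$ have codimension at least $ak$ in $W_Y$, where
\begin{align*}
k=d\binom{N-e-d+1+c}{c}.
\end{align*}
\end{proposition}

\begin{proof}
Let $T\subset X^k$ be the open set of tuples $(x_1,\ldots,x_k)$ for which the evaluation map
\begin{align}
\label{ev}
W_Y\to V(N)|_{x_1}\oplus\cdots\oplus V(N)|_{x_k}
\end{align}
is surjective. The kernels form a vector bundle $\Sigma\subset W_Y\times T$ over $T$, so
\begin{align*}
\dim\Sigma\leq\dim W_Y-kr+kn.
\end{align*}

We claim that $Z^k$ meets $T$ for every $Z$ as in the statement. A form vanishing on $Z\setminus Y$ vanishes on $Z$. So by Lemma \ref{HF}, the points of $Z\setminus Y$ impose at least $k$ independent linear conditions on forms of degree $N-e$. Hence there are points $x_1,\ldots,x_k\in Z\setminus Y$ and forms $f_1,\ldots,f_k$ of that degree with $f_i(x_j)\neq0$ exactly when $i=j$. As $x_i\notin Y$, the subspace $f_i\cdot H^0(I_Y\otimes V(e))\subset W_Y$ maps onto the $i$th summand in \eqref{ev}. This proves the claim.

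If $s\in W_Y$ vanishes on such a $Z$, the fiber of $\Sigma\to W_Y$ over $s$ contains $Z^k\cap T$. This is a nonempty open subset of the irreducible variety $Z^k$, so it has dimension $kc$. By Fact \ref{FD}, the set of all such $s$ has dimension at most
\begin{equation*}
\dim\Sigma-kc\leq\dim W_Y-k(r-n+c)=\dim W_Y-ak.\qedhere
\end{equation*}
\end{proof}

\subsection{Conclusion of the argument}
\label{endsec}

\begin{proposition}
\label{CODIM}
For $N\gg0$, we have $D(P)\subset\ol{D_m}$ for all $P\sim P_{m+1}$, and
\begin{align*}
\codim_\Gamma D_m=P_{m+1}(N)+O(1).
\end{align*}
\end{proposition}

\begin{proof}
Using Lemma \ref{LOW}, fix $e$ so that $V(e)$ and all the sheaves $I_Z\otimes V(e)$ with $[Z]\in H_{m+1}$ are globally generated. Let $N\geq e$ and $[Z]\in H_{m+1}$. By Proposition \ref{HIGH} with $Y=Z$ and $d=1$, a general element of $W_Z$ vanishes on no other $c$-variety, and so lies in $D_m$. Hence $W_Z\subset\ol{D_m}$. This gives the first assertion, and also $\codim_\Gamma D_m\leq P_{m+1}(N)+O(1)$.

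For the opposite inequality, fix $d$ so that $d/c!$ exceeds the leading coefficient of $P_{m+1}$. By Proposition \ref{HIGH} with $Y=\emptyset$, the sections vanishing on a $c$-variety of degree at least $d$ have codimension greater than $P_{m+1}(N)$ for $N\gg0$. By Theorem \ref{Chow}, the rest of $D_m$ is covered by the sets $D(Q)$ for $Q$ in a finite list independent of $N$, where each $Q$ is equivalent to some $P_i$ with $i\geq m+1$. By Lemma \ref{LOW}, each of these has codimension at least $P_{m+1}(N)-O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
If $P_{m+2}$ is not defined, then $D_{m+1}$ is empty. Otherwise Proposition \ref{CODIM} applies to both $m$ and $m+1$. In either case
\begin{align}
\label{gap}
\dim D_m-\dim D_{m+1}\to\infty\quad\text{as }N\to\infty.
\end{align}
By the definition of $D_{m+1}$ and the first assertion of Proposition \ref{CODIM},
\begin{align*}
\ol{D_m}=\ol{D_{m+1}}\cup\bigcup_{P\sim P_{m+1}}\ol{D(P)}.
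\end{align*}
A component of a finite union of closed sets is a component of one of them, and \eqref{gap} rules out $\ol{D_{m+1}}$ for a component of maximal dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DIM} and Corollary \ref{HYP}]
Take $a=1$ and $m=0$. A component of $D$ of maximal dimension lies in $\ol{D(P)}$ for some $P\sim P_1$, and hence in the image of the proper map $\ol{\mc{V}}_P\to\Gamma$. Every subscheme of dimension $c$ contains a $c$-variety of no greater degree, so the members of $H_P$ have degree $\delta$. By flatness, all members of $\ol{H}_P$ have dimension $c$ and degree $\delta$, which proves the theorem. If $X=\mb{P}^n$, then $H_1$ is the Grassmannian of $c$-planes. So there is only one $P\sim P_1$, and $D(P)$ is closed and irreducible, which proves the corollary.
\end{proof}

\subsection{The two refinements}
\label{refsec}
Assume $c\geq1$ and put $\rho=P_V(N)-P_{m+1}(N)$. Both $D_m$ and $\mc{V}$ have dimension $\rho+O(1)$. Call a set depending on $N$ \emph{negligible} if its dimension minus $\rho$ tends to $-\infty$. As in \cite[Propositions 4.5 and 4.6]{Tseng}, the task is to exclude second points and tangent vectors from the fibers of $\pi$.

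\begin{lemma}
\label{BAD}
Let $E$ be the set of $(s,[Z])\in\mc{V}$ such that
\begin{enumerate}
\item[(i)] $s$ vanishes on a $c$-variety other than $Z$, or
\item[(ii)] the scheme $\pi^{-1}(s)$ has a nonzero tangent vector at $(s,[Z])$.
\end{enumerate}
Then $E$ is negligible.
\end{lemma}

\begin{proof}
Condition (i) says that $\dim(\{s=0\}\setminus Z)\geq c$, and condition (ii) is closed, so $E$ is constructible. Take $e$ as in the proof of Proposition \ref{CODIM}, and let $b=\binom{N-e+c}{c}$, which tends to infinity. By Fact \ref{FD}, it is enough to show that $E$ meets each fiber $W_Z$ in codimension at least $b-O(1)$, uniformly in $Z$. For (i) this is Proposition \ref{HIGH} with $Y=Z$ and $d=1$.

A tangent vector to $H_{m+1}$ at $[Z]$ is an element $\phi\in\Hom(I_Z,\OO_Z)$. The ideal of the corresponding first order deformation consists locally of the $f+\epsilon g$ with $f\in I_Z$ and $g|_Z=\phi(f)$ \cite[Section 2]{Deformation}. So if $\phi$ is tangent to $\pi^{-1}(s)$, then $\phi(s)=0$ in $H^0(V(N)|_Z)$. Given $\phi\neq0$, global generation provides $u\in H^0(I_Z\otimes V(e))$ with $\phi(u)\neq0$. Since $Z$ is integral, $\phi(fu)=f\phi(u)$ is nonzero for every form $f$ of degree $N-e$ with $f|_Z\neq0$. By Lemma \ref{HF}, the equation $\phi(s)=0$ therefore has codimension at least $b$ in $W_Z$. Letting $\phi$ vary lowers the codimension by at most $\dim T_{[Z]}H_{m+1}$, which is bounded independently of $Z$ and $N$.
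\end{proof}

\begin{proof}[Proof of Theorem \ref{INC}]
Let $B\subset\Gamma$ be the closure of $\pi(E)\cup D_{m+1}$, and put $U_N=D_m\setminus B$. By Lemma \ref{BAD} and \eqref{gap}, $B$ is negligible, and so is $\pi^{-1}(B)\subset B\times H_{m+1}$. If $(s,[Z])\in\mc{V}$ and $s\notin B$, then $Z$ is the only $c$-variety on which $s$ vanishes, so $s\in D_m$. Thus $\pi^{-1}(U_N)=\mc{V}\setminus\pi^{-1}(B)$, and $\pi$ is injective on this open set. The image is all of $U_N$ because $U_N$ misses $D_{m+1}$.

It remains to check that $\pi$ is an immersion on each piece. Let $(s,[Z])\in\pi^{-1}(U_N)\cap\mc{V}_P$, and consider the proper map $\ol{\pi}:\ol{\mc{V}}_P\to\Gamma$. If $s$ vanishes on $Z'$ with $[Z']\in\ol{H}_P$, then $Z'$ contains a $c$-variety, which must be $Z$. Since $P_{Z'}=P_Z$, the surjection $V|_{Z'}\to V|_Z$ has zero kernel, so $Z'=Z$. As (ii) fails, $\ol{\pi}^{-1}(s)$ is a single reduced point. Over a neighborhood of $s$, the proper map $\ol{\pi}$ is therefore finite, and by Nakayama's lemma it is a closed immersion over a smaller one. Since $\pi^{-1}(U_N)\cap\mc{V}_P$ is open in $\ol{\mc{V}}_P$, we are done.
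\end{proof}

\begin{proof}[Proof of Theorem \ref{GR}]
Theorem \ref{INC} gives $[U_N]=[\pi^{-1}(U_N)]$, and both complements are negligible. Hence $([D_m]-[\mc{V}])\LL^{-\rho}\to0$. Now substitute $[\mc{V}]=\sum_{P\sim P_{m+1}}[H_P]\LL^{P_V(N)-P(N)}$.
\end{proof}

\begin{remark}
\label{SHARP}
Theorem \ref{INC} fails for $c=0$. For $V=\OO_{\mb{P}^1}^{\oplus2}$ and $a=1$, the pairs of forms with two distinct common roots have codimension one in $D$ for all $N\geq2$.

When the class of $P_{m+1}$ has one member, the bijection in Theorem \ref{INC} is an isomorphism. In general no choice of $U_N$ makes it even a homeomorphism. Take $V=\OO_{\mb{P}^3}^{\oplus3}$, $a=1$ and $m=2$, so that $\mc{V}$ has one piece for plane cubics and one for twisted cubics. Twisted cubics specialize to a scheme $Z'$ consisting of an integral plane cubic $Z$ with an embedded point \cite[Example III.9.8.4]{AG}. The set $W_{Z'}\times\{[Z]\}$ has bounded codimension in $\mc{V}$, so it meets $\pi^{-1}(U_N)$ for $N\gg0$. For the same reason $\pi^{-1}(U_N)$ is dense in the irreducible twisted cubic piece, whose image has $W_{Z'}$ in its closure by Lemma \ref{LOW}. Thus the twisted cubic part of $\pi^{-1}(U_N)$ is closed, while its image in $U_N$ is not.
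\end{remark}

\appendix
\section{A fact about Hilbert functions}
The following is a weak form of a bound of Nesterenko and Sombra; see \cite[Section 2]{Sombra}. We include a direct proof.

\begin{lemma}
\label{HF}
Let $R$ be the homogeneous coordinate ring of an integral closed subscheme $Z\subset\mb{P}^M$ of dimension $c$ and degree at least $d\geq1$. Then for $\ell\geq d-1$,
\begin{align*}
\dim R_\ell\geq d\binom{\ell-d+1+c}{c}.
\end{align*}
\end{lemma}

\begin{proof}
Choose a Noether normalization $A=K[y_0,\ldots,y_c]\subset R$ by linear forms, and let $F$ be the fraction field of $A$. Then $L=R\otimes_AF$ has dimension $\deg Z\geq d$ over $F$. Let $L_j\subset L$ be the $F$-span of $R_j$, so that $L_0=F$ and $L_{j+1}=R_1L_j\supset y_0L_j=L_j$. Once two consecutive terms agree the chain is constant, so it increases strictly until it reaches $L$. Hence $\dim_FL_{d-1}\geq d$, and there are $g_1,\ldots,g_d\in R_{d-1}$ linearly independent over $A$. Then $R_\ell$ contains $\bigoplus_{i=1}^dg_iA_{\ell-d+1}$, which has the stated dimension.
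\end{proof}

\end{document}
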